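# Unlimited acceleration and a sharp speed limit in slow-fast space-periodic Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study particles in a space-periodic potential perturbed by a weak wave of fixed amplitude and frequency. Slow harmonic oscillation of the wavenumber is known to cause giant, but transient, acceleration. We prove that the largest momentum attainable in this way, over all times, is of exact order $1/\Omega$, where $\Omega$ is the modulation frequency. We then remove this limit. An arbitrarily small, decaying, sawtooth modulation accelerates an open set of infinite area forever. This set can contain any prescribed initial state, and the acceleration can be arbitrarily close to the largest value that the wave force permits.

---

An unbiased drive can produce directed motion in a periodic potential. This ratchet effect occurs for cold atoms, for electrons in semiconductors and for molecular motors [1]. In Hamiltonian systems a slow drive can also make the motion very fast, as is well known for spatially uniform forces [2].

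Makarov and Uleysky [3] found such an effect for a wave with slowly oscillating wavenumber. Their resonance analysis and simulations show that some particles enter resonant channels and undergo *giant acceleration*. The channels have finite length, and the authors predicted that the momentum variance eventually saturates. Later papers developed the mechanism for generating ballistic currents [4]. To our knowledge, neither the attainable momentum nor the possibility of unlimited acceleration has been established for this system.

Unlimited acceleration by a wave is known when there is an additional magnetic field, as in the surfatron [5], or when the driving frequency grows without bound [6]. The closest rigorous antecedent is due to Pustyl'nikov [7]. He found an open set of infinite measure of accelerating orbits for a relativistic particle in a constant magnetic field and a periodic electric field.

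In this Letter we determine the speed limit in the model of Ref. [3]. We then show that an arbitrarily small modulation of the wavenumber alone gives *unlimited* acceleration, at any rate below the optimal one.

The Hamiltonian is

$$H=\frac{p^2}{2}-\cos x+\varepsilon\cos\phi,\qquad \phi=\kappa(t)x+\nu t. \tag{1}$$

With $f=\varepsilon\kappa\sin\phi$ and $E=p^2/2-\cos x$, we have

$$\dot x=p,\qquad \dot p=-\sin x+f,\qquad \dot E=pf. \tag{2}$$

The modulation of Ref. [3] is

$$\kappa=k(1+a\cos\Omega t). \tag{3}$$

Throughout, $\varepsilon,k>0$, $\nu\ne0$, $0<a<1$, $0<\Omega\le1$ and $T=2\pi/\Omega$. No Diophantine conditions are imposed.

**Theorem 1.** *For the modulation (3) there are positive constants $M,C,c$, depending only on $\varepsilon,k,\nu,a$, with the following properties.*

*(a) Every trajectory satisfies*

$$|p(t)|\le 2\max\{|p(0)|,\,MT\}\quad\text{for all }t\ge0. \tag{4}$$

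*(b) For all small $\Omega$, there is an open set of initial states, of area at least $c$, on which*

$$|p(0)|\le C,\qquad \Big|p(T/4)-\frac{\varepsilon k}{(1+2a)\Omega}\Big|\le C. \tag{5}$$

**Theorem 2.** *Let $A=\ell\Omega^2/(\pi k)<\varepsilon k$, where $\ell$ is a positive integer. Fix an integer $r\ge1$, a number $\delta>0$, a sign $\pm$ and an initial state $Z_0$. There are a modulation $\kappa\in C^r[0,\infty)$ with*

$$\|\kappa-k\|_{C^r}<\delta,\qquad \kappa(t)-k=O(1/t),$$

*and an open set of initial states, of infinite area and containing $Z_0$, all of whose trajectories obey*

$$p(t)=\pm At+O(1),\qquad t\to\infty. \tag{6}$$

*After a finite launching stage, $\kappa$ is the explicit sawtooth (17), with one tooth per period $T$.*

Every $A\in(0,\varepsilon k)$ is allowed, with $\Omega$ as small as we please. The threshold $\varepsilon k$ is optimal. Indeed, (2) gives $|d\sqrt{2E+3}/dt|\le\varepsilon|\kappa|$, so $\limsup|p|/t\le\varepsilon k$ for every positive modulation with time average $k$.

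Below, $C$ and $c$ denote varying positive constants. In the proof of Theorem 1 they do not depend on $\Omega$.

We first eliminate the lattice force on a fast particle. By (2), the variables $\bar x=x-p^{-2}\sin x$ and $\bar p=p-p^{-1}\cos x$ satisfy

$$\dot{\bar x}=\bar p+O(|p|^{-3}),\qquad \dot{\bar p}=f(\bar x,t)+O(p^{-2}). \tag{7}$$

**Proof of Theorem 1(b).** A trough of the wave moves along $X_1=(B-\nu t)/\kappa$, where $B$ is an odd multiple of $\pi$. Choose $B=\varepsilon k^2/[a(1+2a)\Omega^2]+O(1)$. For $0\le\Psi=\Omega t\le\pi/2$,

$$q\equiv\frac{\ddot X_1}{\varepsilon\kappa}=\frac{\cos\Psi+2a-a\cos^2\Psi}{(1+2a)(1+a\cos\Psi)^4}+O(\Omega).$$

For small $\Omega$, this stays in a fixed compact subset of $(0,1)$.

Put $X=X_1-\kappa^{-1}\arcsin q$. Then $f(X,t)=\ddot X+O(\Omega^2)$, $\ddot X\ge c$ and $\partial_xf(X,t)\le-c$. Also $\dot X(0)=O(1)$ and $\dot X(T/4)=\varepsilon k/[(1+2a)\Omega]+O(1)$.

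Let $z=\bar x-X$, $v=\bar p-\dot X$ and

$$h=\frac{v^2}{2}-\int_0^z[f(X+z',t)-f(X,t)]\,dz'.$$

In a fixed neighborhood of the origin, $h$ is comparable to $z^2+v^2$. The force $f(X+z,t)=\varepsilon\kappa\sin(\pi-\arcsin q+\kappa z)$ varies on the time scale $1/\Omega$. Hence (7) gives

$$\dot h\le C\Omega h+C\sqrt h\,(p^{-2}+\Omega^2).$$

Start at the time $t_0=O(V)$ at which $\dot X$ equals a large constant $V$. While $h$ is small, $2p\ge V+c(t-t_0)$. Gronwall's inequality then yields

$$\sqrt h\le C\big(\sqrt{h(t_0)}+V^{-1}+\Omega\big),\qquad t_0\le t\le T/4.$$

For $V$ large and $\Omega$ small, a disc of fixed small radius about $(X,\dot X)$ therefore stays in the channel. Pulling it back to $t=0$ preserves its area and changes $p$ by $O(1)$. This proves (5). ∎

The finite length of the channels does not imply (4). A particle beyond them still crosses the resonance twice per period. It receives kicks of size $|x|^{-1/2}$, and these sizes are not summable along a ballistic flight. The following lemma supplies the cancellation needed for both theorems. It uses the standard nonresonant normal form; see Ref. [8] for normal forms with slow time dependence.

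Consider the twist map

$$R(\theta,y,\varphi)=(\theta+\alpha(y),\,y,\,\varphi+\beta),$$

where $\theta\in\mathbb R$ and $y$ lies in an interval $\mathcal I$. Assume that $\alpha$ is real analytic, that $|\alpha'|\le K$ in the complex $\rho$-neighborhood of $\mathcal I$, and that $|\alpha'|\ge1/K$ on $\mathcal I$. Fix a finite set $\Lambda\subset\mathbb R\times\mathbb Z$ and consider Hamiltonians

$$G=\mathrm{Re}\sum_{(\lambda,l)\in\Lambda}g_{\lambda l}(\theta,y)e^{i(\lambda\theta+l\varphi)},\qquad \|G\|=\sum\sup|g_{\lambda l}|. \tag{8}$$

The coefficients are $2\pi$-periodic in $\theta$ and analytic in the $\rho$-neighborhood of $\mathbb R\times\mathcal I$, over which the supremum is taken. We write $e^G$ for the time-one map in $(\theta,y)$, with $\varphi$ as a parameter.

**Lemma.** *Fix $N\ge2$. Let a finite sequence $Z_n=(\theta_n,y_n,\varphi_n)$ with $y_n\in\mathcal I$ satisfy $Z_{n+1}=Re^{G_n}Z_n+e_n$, where*

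$$\|G_n\|\le K\sigma,\qquad |e_n|\le K\sigma,\qquad \sum_n\|G_{n+1}-G_n\|\le K\sigma .$$

*If $\sigma\le\sigma_0$ and $J=\ln(1/\sigma)$, then*

$$\max y_n-\min y_n\le J^{-2}+J^{C}\sum_n(\sigma^N+|e_n|). \tag{9}$$

*The constants $\sigma_0$ and $C$ depend only on $N,K,\rho,\Lambda$.*

**Proof.** Truncate the Fourier series of the coefficients at order $CJ$. This changes the maps by $O(\sigma^N)$. Products of at most $N$ remaining harmonics and their conjugates involve $O(J)$ pairs $(\lambda,l)$, with $|\lambda|\le CJ$. These $\lambda$ lie in finitely many classes modulo 1, so either $\lambda=0$ or $|\lambda|\ge c$.

Take a subinterval of $\mathcal I$ of length $J^{-2}$. For $\lambda\neq0$, the function $\lambda\alpha(y)+l\beta$ varies there by less than 1, with slope at least $c$ in modulus. Thus the divisor $e^{i(\lambda\alpha+l\beta)}-1$ has modulus below $J^{-4}$ only on an interval of length $O(J^{-4})$. Removing these $O(J)$ intervals leaves an interval of length $J^{-4}$ on which every divisor has modulus at least $J^{-4}$. Call it a *gate*.

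On a gate, apply the Baker–Campbell–Hausdorff (BCH) formula to

$$e^{-S}Re^Ge^S=Re^{-S\circ R}e^Ge^S,\qquad S=S_1+\dots+S_{N-1},$$

where $S_j$ is homogeneous of degree $j$ in $G$. The exponent at degree $j$ is $B_j+S_j-S_j\circ R$. Here $B_1=G$, and each later $B_j$ consists of Poisson brackets of terms already found. Choose $S_j$ by dividing each harmonic of $B_j$ with $\lambda\ne0$ by its divisor. What remains is independent of $\theta$, so its flow preserves $y$.

Only finitely many differentiations and divisions occur, and each costs a fixed power of $J$. On the middle half of the gate, the function $Y_G=y\circ e^{-S}$ therefore satisfies

$$\|Y_G-y\|_{C^1}\le J^C\sigma,\qquad |Y_G\circ Re^G-Y_G|\le J^C\sigma^N,\qquad |Y_G-Y_{G'}|\le J^C\|G-G'\|.$$

One step changes $y$ by $O(\sigma)\ll J^{-4}$. A passage across the middle third of a gate thus changes $Y_{G_n}(Z_n)$ by at least $J^{-4}/4$. The variation of $G_n$ accounts for at most $KJ^C\sigma\ll J^{-4}$ of this change. Hence the steps of the passage contribute at least $J^{-C}$ to the sum in (9).

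If $y$ changes by $D$, at least $DJ^2-1$ gates are passed, using disjoint sets of steps. This proves (9). ∎

**Proof of Theorem 1(a).** If (4) fails, the trajectory crosses a band $P\le|p|\le2P$ with $Q\equiv P/T\ge M$. During the crossing $x$ is monotone, and $E$ gains at least $P^2$. We show that the gain is at most $CPT(\ln Q)^C$. This gives $Q\le C(\ln Q)^C$, which is false when $M$ is large.

The force is bounded, so $P/2\le|p|\le3P$ for two further periods at each end of the crossing. Over a time $O(T)$ the energy changes by $O(PT)$. We may thus discard a bounded number of periods at the ends of each of the following three zones.

The first zone is $|x|\le LPT$, where $L$ is a large constant independent of $M$. It is traversed in time $O(T)$ and contributes $O(PT)$.

Outside it, set

$$t_n=nT/2,\qquad x_n=x(t_n),\qquad u=t-t_n,\qquad \mu=\mu_n=T|x_n|^{-1/2}.$$

Along the trajectory,

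$$\dot\phi=-ka\Omega x\sin\Omega t+O(P),\qquad \ddot\phi=-ka\Omega^2x\cos\Omega t+O(\Omega P).$$

For large $L$ it follows that $|\ddot\phi|\ge c\mu^{-2}$ on $|u|\le T/8$. On $T/8\le|u|\le T/3$ we have $|\dot\phi|\ge cT\mu^{-2}$ and $|\ddot\phi|\le C\mu^{-2}$.

Van der Corput's lemma [9] bounds $|\int e^{i\phi}dt|$ by $8(\min|\ddot\phi|)^{-1/2}$. Using it on the first range, and integrating by parts on the second, we obtain

$$\Big|\int e^{i\phi}dt\Big|\le C\mu\quad\text{on every subinterval of }|u|\le T/3. \tag{10}$$

The factor $\kappa p$ in $\dot E$ has size and variation $O(P)$ there. So each half-period changes $E$ by $O(P\mu_n)$. The points $x_n$ are at least $PT/4$ apart. The second zone, $LPT\le|x|\le P^2T^2$, therefore contributes at most

$$C\sum PT|x_n|^{-1/2}\le C\int_0^{P^2T^2}x^{-1/2}dx=O(PT).$$

The third zone is $|x|\ge P^2T^2$. Here $P\mu\le1$, and we reduce the motion to a kicked pendulum. Choose a smooth even $\chi(u)$, supported in $|u|\le T/3$, with $\sum_n\chi(t-t_n)=1$ and $\chi^{(j)}=O(T^{-j})$. Write

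$$f=\mathrm{Im}(Fe^{i\psi}),\qquad \psi=x_n\kappa,\qquad F=\varepsilon\kappa\, e^{i\kappa(x-x_n)+i\nu t},$$

as functions of $u$. By (2), $|F^{(j)}|\le CP^j$ for $j\le2$. The phase $\psi$ is even, and $|(1/\psi')^{(j)}|\le C\mu^2|u|^{-1-j}$.

If $h(0)=h'(0)=0$ and $|h''|\le b_0+b_1u^2$, then

$$\Big|\int\chi he^{i\psi}du\Big|\le C(b_0\mu^3+b_1T\mu^4). \tag{11}$$

To see this, split the integral smoothly at $|u|\sim\mu$. The inner part is $O(b_0\mu^3+b_1\mu^5)$. Two integrations by parts bound the outer integrand by $C\mu^4(b_0u^{-2}+b_1)$.

Apply (11) to $h=F-F(0)-F'(0)u$ and to $h=u(F-F(0))$. The terms linear in $u$ integrate to zero by parity. Stationary phase evaluates $\int\chi e^{i\psi}du$ with relative error $O(1/|x_n|)$. With $\kappa_n=\kappa(t_n)$, the results are

$$\Pi_n\equiv\int\chi f\,du=\frac{\varepsilon\kappa_n\mu}{\sqrt{2\pi ka}}\sin\Big(\kappa_nx_n+\nu t_n-(-1)^n\frac\pi4\,\mathrm{sgn}\,x_n\Big)+O(P^2\mu^3), \tag{12}$$

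$$D_n\equiv\int u\chi f\,du=O(TP^2\mu^3). \tag{13}$$

Let $\xi_n$ solve $\ddot\xi_n=\chi f$ separately on $u<0$ and $u>0$, and vanish for $|u|\ge T/3$. Let $g''=\mathrm{sgn}\,\xi_n$ with $g(0)=g'(0)=0$. Integration by parts gives $\int|\xi_n|\,du=\int\chi fg\,du$. Since $|(Fg)''|\le C(1+P^2u^2)$, estimate (11) bounds this by $C(\mu^3+P^2T\mu^4)$.

By (10), $|\dot\xi_n|\le C\mu$. Using also $T\mu\le1$ and $\xi_n^2\le2\sup|\dot\xi_n|\int|\xi_n|$, we find

$$\int|\xi_n|\,du\le CP^2\mu^3,\qquad |\xi_n|\le CP\mu^2. \tag{14}$$

Now put $\tilde x=x-\sum\xi_n$. Between the times $t_n$ it obeys $\ddot{\tilde x}=-\sin\tilde x+O(\sum|\xi_n|)$. At $t_n$ its velocity jumps by $\Pi_n$ and its position by $-D_n$. By (14), we may replace $x_n$ in the phase of (12) by $\tilde x(t_n-0)$. The energies of $x$ and $\tilde x$ differ by $O(1)$.

Let $(\theta,I)$ be the angle and signed action of the rotating pendulum, and $w(I)$ its frequency. For large $|I|$, we have $x=\theta+O(I^{-2})$ and $w=I+O(I^{-3})$, uniformly in complex strips of fixed width. Moreover,

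$$\partial_pI=p/w=O(1),\qquad \partial_xI=\sin x/w=O(1/P),\qquad \nabla\theta=O(1).$$

Since $T\le P$, the errors in (12)–(14) change $I$ by $O(P^2\mu^3)$ per period, and $\theta$ by $O(TP^2\mu^3)$.

Set $y=TI$, $\sigma_n=T\mu_n\le1/Q$, $\alpha(y)=Tw(y/T)$, $\varphi=\nu t$ and $\beta=\nu T$. In the variables $(\theta,y)$, the leading kick in (12) is the time-one map of

$$\frac{\varepsilon\sigma_n}{\sqrt{2\pi ka}}\cos\Big(\kappa_nx(\theta,y/T)+\nu t_n-(-1)^n\frac\pi4\,\mathrm{sgn}\,x_n\Big).$$

Pull the second kick of each period back through the preceding free half-period. The states of $\tilde x$ just before the times $t_{2m}$ then satisfy

$$Z_{m+1}=R\,e^{\sigma_{2m+1}\Gamma_-}e^{\sigma_{2m}\Gamma_+}Z_m+O(Q^2\sigma_{2m}^3). \tag{15}$$

On each of the at most two passages through the third zone, $\Gamma_\pm$ are fixed Hamiltonians of the form (8), with $(\lambda,l)=(k(1\pm a),1)$. Their norms are uniformly bounded, because $\alpha'$ is close to 1.

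By BCH, the two kicks equal $e^{G_m}+O(\sigma_{2m}^3)$, where $G_m$ is the sum of the two Hamiltonians and half their Poisson bracket. On each passage $\sigma_n$ is monotone. So the Lemma applies, with $N=3$, on each block

$$\sigma/2<\sigma_{2m}\le\sigma=2^{-j}/Q,\qquad j=0,1,\dots$$

In this block $|x|\le CT^4\sigma^{-2}$, so it contains at most $CT^2/(Q\sigma^2)$ periods. By (9), it changes $y$ by at most $J^{-2}+CJ^CT^22^{-j}$, where $J=\ln Q+j\ln2$. The sum over $j$ is at most $CT^2(\ln Q)^C$. Since $dE=(w/T)\,dy$, the energy changes by at most $CPT(\ln Q)^C$, as required. ∎

Harmonic modulation thus fails because a fast, distant particle is resonant for only a vanishing part of each period. To avoid this, we let the wavelength grow so that the wave follows a uniformly accelerated particle for almost the whole period. We then reset the wavenumber, shifting the wave at the particle by a whole number of wavelengths. The phase matching is that of the microtron and of accelerator modes [7,10]. Here the required change of $\kappa$ tends to zero, because it is multiplied by $x\sim t^2$.

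**Proof of Theorem 2.** The reflection $(x,\nu)\to(-x,-\nu)$ reduces the proof to the plus sign. Constants may now depend on $\Omega,\ell,r$. We first construct an infinite channel, then prove its stability, and finally launch $Z_0$ into it.

With free parameters $t_*$ and $X_*$, put

$$s=t-t_*,\qquad X=X_*+\frac{As^2}{2}-\frac{\nu t}{k},\qquad\text{so that}\quad kX+\nu t=kX_*+\frac{2\pi\ell s^2}{T^2}. \tag{16}$$

We work at $s\ge s_1$, with $s_1$ large, and assume that $X\ge c_*s^2$ there, where $c_*=\min(A^2/2,A/4)$. All estimates are uniform in $t_*$ and $X_*$ under this assumption.

Let $\zeta(\tau)$ equal 0 for $\tau\le0$ and 1 for $\tau\ge1$, with $\zeta'$ proportional to $\tau^r(1-\tau)^r$ in between. Put $d_n=n^{-1/(2r)}$ and $m_*=\lfloor kX_*/2\pi\rfloor$. For $nT\le s\le(n+1)T$, define

$$\kappa=\frac{\Theta-\nu t}{X},\qquad \Theta=2\pi\Big[m_*+\ell n^2+\ell(2n+1)\,\zeta\Big(\frac{s-nT}{d_n}\Big)\Big]. \tag{17}$$

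This function is $C^r$. By (16), $\Theta-kX-\nu t=O(n)$, and therefore

$$\kappa-k=O(1/n),\qquad \kappa^{(j)}=O(n^{-1}d_n^{-j})=O(n^{-1/2})\quad(1\le j\le r). \tag{18}$$

Let $z=\bar x-X$ and $v=\bar p-\dot X$. While they are bounded, (7) shows that they obey, up to $O(n^{-2})$, the Hamiltonian system

$$\dot z=v,\qquad \dot v=-A+\varepsilon\kappa\sin(\kappa z+\Theta). \tag{19}$$

Let $\mathcal F_n$ be the map of (19) over the $n$th period. Outside the reset, which lasts a time $d_n$, we have $\Theta\in2\pi\mathbb Z$. Hence

$$\|\mathcal F_n-R\|\le Cd_n, \tag{20}$$

where $R$ is now the time-$T$ map of $\ddot z=-A+\varepsilon k\sin kz$. The norm is taken on a small complex neighborhood of a given compact set.

We also need the estimate

$$\|\mathcal F_{n+1}-\mathcal F_n\|\le Cd_n/n. \tag{21}$$

Rescale the reset and the rest of the period to two unit intervals of a time $\tau$. Passing from $n$ to $n+1$ changes their durations by $O(d_n/n)$. At fixed $\tau$, it changes $\Theta-kX-\nu t$ by $O(1)$ and $X$ by $O(n)$, so it changes $\kappa$ by $O(n^{-2})$.

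The only other change is in the phase during the reset. Integrated along the $n$th solution, it gives terms

$$d_n\int_0^\tau\kappa e^{\pm i\kappa z}\,e^{\pm2\pi i\ell(2n+1)\zeta}\,\big(e^{\pm4\pi i\ell\zeta}-1\big)\,d\tau'.$$

The first factor is bounded in $C^1$. Since $\ell$ is an integer, $(e^{\pm4\pi i\ell\zeta}-1)/\zeta'$ is smooth on $[0,1]$. One integration by parts bounds these terms by $Cd_n/n$. The vector fields are uniformly Lipschitz in $(z,v)$, so Gronwall's inequality proves (21).

Since $A<\varepsilon k$, the limiting potential $Az+\varepsilon\cos kz$ has infinitely many congruent wells. Fix one. The oscillation period in it is analytic in the action $y$ and diverges at the separatrix. So $R$ has nonzero twist on some closed annulus of oscillating orbits. Let $\mathcal D$ be the open disc enclosed by the inner boundary of this annulus.

We use the standard interpolation theorem [11]. An analytic exact symplectic map at distance $O(d)$ from the identity equals $e^G+O(d^N)$ on a slightly smaller complex domain, for any fixed $N$. Here $G$ is a universal polynomial, without constant term, in the generating function and its derivatives.

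The map $R^{-1}\mathcal F_n$ is exact on the annulus, since it is an area-preserving diffeomorphism of the plane. By (20) and (21), the true motion in the annulus therefore satisfies

$$Z_{n+1}=Re^{G_n}Z_n+O(n^{-2}),\qquad \|G_n\|\le Cd_n,\qquad \|G_{n+1}-G_n\|\le Cd_n/n,$$

where we took $N=4r$.

Apply the Lemma with $\Lambda=\{(0,0)\}$ on the blocks $2^j\le n<2^{j+1}$. The drift of $y$ during any stay in the annulus after period $n_0$ is at most

$$C\sum_{j\ge\lfloor\log_2n_0\rfloor}\big(j^{-2}+j^C2^{-j}\big)=O(1/\ln n_0).$$

A single step changes $y$ by $O(d_n)$. For large $n_0$ the annulus can thus be neither crossed nor jumped over. Every particle that lies in $\mathcal D$ at $s=nT$, with $n\ge n_0$, remains in the well at all later period ends and satisfies (6).

The argument applies to each well, with its own $n_0$. Pulling the discs back to $t=0$ gives open sets whose areas are bounded below. They are disjoint, since their particles end up in different wells. Their union has infinite area.

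It remains to launch $Z_0$, which takes three stages.

*At the first stage the particle is carried far from the origin.* On each wave period $2\pi/|\nu|$, allow $\kappa=k+\eta(t)$, where $\eta$ is smooth, supported inside that period, and $\|\eta\|_{C^r}<\delta$. Let $\Phi_\eta$ be the resulting area-preserving period map.

For every state $Z$, the derivative of $\eta\mapsto\Phi_\eta(Z)$ at $\eta=0$ is onto. Otherwise some nonzero solution $\gamma$ of the linearized equation would satisfy $\int\eta\gamma\,\partial_\kappa f\,dt=0$ for all $\eta$. The zeros of $\gamma$ are isolated, so

$$\partial_\kappa f=\varepsilon\sqrt{1+k^2x^2}\,\sin(\phi+\arctan kx)$$

would vanish identically along the unmodulated orbit. By analyticity, $kx+\arctan kx+\nu t$ would be constant for all time. Then $|x|\to\infty$, $\ddot x\to0$, and $\phi$ converges. By (2), $\sin x$ would converge as well, which is impossible.

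We now use a volume argument from control theory [12]. Let $U$ be the interior of the set reachable from $Z_0$ in whole wave periods. It is nonempty by the preceding paragraph, and $\Phi_\eta(U)\subset U$. If $U$ were bounded, area preservation would give $\Phi_\eta(\overline U)=\overline U$ for all $\eta$. For $Z\in\overline U$, the points $\Phi_\eta(\Phi_0^{-1}Z)$ would then lie in $\overline U$ and cover a neighborhood of $Z$. Thus $\overline U$ would be open, closed, bounded and nonempty, a contradiction. Hence $U$ is unbounded.

Next, when $\kappa=k$, a sufficiently fast particle coasts forever: it keeps its direction, and keeps its speed within a factor of 3. To prove this, put $p=V/\varrho$ with $1\le\varrho\le2$. The map between successive sections $x\in2\pi\mathbb Z$ is

$$\phi\mapsto\phi\pm2\pi(k+\nu\varrho/V)+O(V^{-2}),\qquad \varrho\mapsto\varrho+O(V^{-2}).$$

It is exact symplectic in $(\phi,H)$, so every closed curve around the cylinder meets its image. Moser's small twist theorem [13] states that an analytic map with this intersection property has an invariant curve when the remainder is small enough relative to the twist. This holds for all large $|V|$. The resulting curves confine the speed from both sides.

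Either $p$ is bounded on $U$, or $U$ contains a fast particle, which we let coast. In both cases there are reachable states $(x_j,p_j)$ with $|x_j|\to\infty$ and $p_j$ bounded.

*At the second stage the particle acquires a large positive velocity.* Pass to a subsequence along which $p_j$ converges, and $x_j$ and $\phi$ converge modulo $2\pi$. Counting time from the moment of arrival, take $\kappa=k+\eta(t)/x_j$ for a fixed smooth $\eta$ with compact support in $t>0$. As $j\to\infty$, the modulation tends to zero in $C^r$, while the wave force tends to

$$\varepsilon k\sin\big(k(x-x_j)+\nu t+\mathrm{const}+\eta(t)\big).$$

Any piecewise constant force with $|f|\le\varepsilon k$ is obtained in this limit from some bounded measurable $\eta$. Approximating $\eta$ in $L^1$ by smooth functions changes the final state arbitrarily little.

Such a force brings a pendulum to an arbitrarily large positive velocity in finite time: brake it until it librates, and then push it forward whenever $p\ge0$. Do this with $j$ large, and let the particle coast. We reach, at some time $t_1$, a state with $p_1$ as large as desired and $x_1\ge p_1^2$.

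*At the third stage the channel is switched on.* Choose $t_*$ and $X_*$ so that $(z,v)$ is at the center of the fixed well at $t=t_1$. Then $s_1=t_1-t_*=p_1/A+O(1)$ and $X(t_1)\ge A^2s_1^2/2$. Since $\dot X\ge As/2$, the assumption $X\ge c_*s^2$ holds for $s\ge s_1$.

With $n_1=\lfloor s_1/T\rfloor$, multiply the modulation $\kappa-k$ of (17) by $\zeta((t-t_1)/d_{n_1})$. By (18), its $C^r$ norm is $O(n_1^{-1/2})$, which is below $\delta$ for large $p_1$. Until $s=(n_1+2)T$, system (19) differs from the limiting one by $O(1/n_1)$, except during a total time $O(d_{n_1})$. For large $p_1$ the particle therefore lies in $\mathcal D$ at that moment, and $n_1\ge n_0$. By continuity, the same holds for a neighborhood of $Z_0$. ∎

The two theorems give opposite behavior for ensembles. Under harmonic modulation, every ensemble satisfies

$$\langle p^2\rangle(t)\le4\langle p^2\rangle(0)+C\Omega^{-2}$$

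for all time. This proves the boundedness of the variance predicted in Ref. [3]. By contrast, choosing $Z_0$ in the support of any given ensemble, Theorem 2 yields an arbitrarily small modulation with $\langle p^2\rangle\ge ct^2$ at large times. This applies in particular to a cloud at the bottom of a lattice well.

Some limits of these results should be noted. The particles in Theorem 1(b) start at distance of order $\Omega^{-2}$ from the origin, and the best constant in (4) is not determined. The sawtooth is slow in the sense of (18), but its resets shorten with time. The launching stage depends on $Z_0$, and we do not estimate its duration or the captured fraction of the ensemble.

To conclude, giant acceleration by a harmonically modulated wave stops at momenta of order $1/\Omega$, and this limit is a property of the modulation law. With the same wave amplitude and frequency, a vanishing sawtooth modulation of the wavenumber creates stable resonant channels of infinite length. In them particles accelerate uniformly forever, at any prescribed rate below the optimal value $\varepsilon k$.

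---

[1] P. Reimann, Phys. Rep. **361**, 57 (2002).

[2] S. M. Soskin, O. M. Yevtushenko, and R. Mannella, Phys. Rev. Lett. **95**, 224101 (2005); D. Hennig, L. Schimansky-Geier, and P. Hänggi, arXiv:0804.1463; X. Leoncini, A. Neishtadt, and A. Vasiliev, Phys. Rev. E **79**, 026213 (2009).

[3] D. V. Makarov and M. Yu. Uleysky, *Giant acceleration in slow-fast space-periodic Hamiltonian systems*, arXiv:nlin/0702054 (2007).

[4] D. V. Makarov, Pis'ma Zh. Tekh. Fiz. **34**, No. 7 (2008); D. V. Makarov, E. V. Sosedko, and M. Yu. Uleysky, *Frequency-modulated ratchet with autoresonance*, Eur. Phys. J. B (2010), doi:10.1140/epjb/e2010-00041-6.

[5] T. Katsouleas and J. M. Dawson, Phys. Rev. Lett. **51**, 392 (1983); A. P. Itin, A. I. Neishtadt, and A. A. Vasiliev, Physica D **141**, 281 (2000).

[6] O. A. Sultanov, arXiv:2103.15882; for chirped optical lattices, see S. Pötting *et al.*, arXiv:cond-mat/0102206.

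[7] L. D. Pustyl'nikov, Math. USSR-Izv. **31**, 325 (1988); see also Tr. Mosk. Mat. Obs. **34**, 3 (1977).

[8] A. Fortunati and S. Wiggins, arXiv:1311.6290.

[9] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.

[10] V. I. Veksler, Dokl. Akad. Nauk SSSR **43**, 346 (1944); B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[11] G. Benettin and A. Giorgilli, J. Stat. Phys. **74**, 1117 (1994); E. Hairer, C. Lubich, and G. Wanner, *Geometric Numerical Integration* (Springer, 2006), Sec. IX.3.

[12] C. Lobry, SIAM J. Control **12**, 1 (1974).

[13] J. Moser, Nachr. Akad. Wiss. Göttingen, Math.-Phys. Kl. II, 1 (1962); C. L. Siegel and J. Moser, *Lectures on Celestial Mechanics* (Springer, 1971), §§32–34.
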